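\documentclass[a4paper]{article}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DRX}{\mathsf{DRX}}
\newcommand{\DFA}{\mathsf{DFA}}
\newcommand{\DTMFA}{\mathsf{DTMFA}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\bind}[2]{\langle #1\colon #2\rangle}
\newcommand{\rr}[1]{\&#1}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\cstart}{\mathsf{start}}
\newcommand{\cstop}{\mathsf{stop}}
\newcommand{\cskip}{\mathsf{skip}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\eor}{{\dashv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
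\newtheorem{example}{Example}

\title{Deterministic Definability With Back-References\\ Is Undecidable for Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Br\"uggemann-Klein and Wood allows one to decide in polynomial time whether the language of a deterministic finite automaton has a deterministic regular expression. Freydenberger and Schmid added back-references to these expressions and asked whether the corresponding problem for deterministic memory automata is decidable. We show that it is undecidable, already for ordinary deterministic finite automata over two letters. For finite automata, the problem becomes decidable when the number of variables is prescribed. Consequently, no computable function of the number of states bounds the number of variables that a definable regular language requires. The undecidability proof shows that the order in which an expression recalls its variables can be forced to rank the rows of all partial tilings of the plane.
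\end{abstract}

\section{Introduction}

The regular expressions of applications differ from those of textbooks in two well-known ways. Schema languages for XML insist that expressions be deterministic, and programming languages let them repeat earlier parts of the input by back-references. Determinism is a syntactic condition, and it costs expressive power. Anyone who has to meet it therefore faces the \emph{definability problem}: given a language, is there a deterministic expression for it? This paper settles the problem for deterministic expressions with back-references.

\subsubsection*{Definability without back-references}
For classical expressions, definability is well understood. Br\"uggemann-Klein and Wood~\cite{BKW} characterized the definable languages by the cycle structure of their minimal automata, and obtained a polynomial-time test for a given deterministic finite automaton ($\DFA$). If the input is a regular expression, the problem is $\mathsf{PSPACE}$-complete~\cite{CDLM,LBC}. When a deterministic expression exists, there is one of size exponential in the $\DFA$, and this blow-up is unavoidable~\cite{BKW,LMN}. Latte and Niewerth~\cite{LN} proved that definability remains decidable if expressions may use counters.

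\subsubsection*{Definability with back-references}
Expressions with back-references, or \emph{regex}, can store a factor in a variable $x$ by a binding $\bind{x}{\alpha}$ and repeat it by a reference $\rr{x}$. Matching them is $\mathsf{NP}$-complete~\cite{Aho}. Freydenberger and Schmid~\cite{FS} introduced the class $\DRX$ of \emph{deterministic regex}, which can be matched efficiently after a translation into deterministic memory automata with trap state ($\DTMFA$). Further tractable classes were later found by Schmid~\cite{Sch19}.

Variables are useful even for regular languages. As shown in~\cite{FS}, the class $\lang(\DRX)$ contains regular languages that have no deterministic regular expression, and it contains every unary regular language. It does not contain the language of $(\ta\tb)^*(\ta\lor\eps)$. The proof of this last fact adapts the method of~\cite{BKW} to one particular language, and Freydenberger and Schmid remark that it has no evident generalization. They ask whether one can decide if a given $\DTMFA$ defines a language in $\lang(\DRX)$~\cite[Section~8]{FS}. To our knowledge, this has remained open, also in the special case of a $\DFA$.

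\subsubsection*{Results}
We answer the question in the negative, and we identify the parameter that is responsible.
\begin{enumerate}
\item Over every alphabet with at least two letters, it is undecidable whether the language of a given $\DFA$ belongs to $\lang(\DRX)$ (Theorem~\ref{thm:main}). As a $\DFA$ is a $\DTMFA$ that uses no memory, the same holds for $\DTMFA$.
\item Given a $\DFA$ and a number $k$, it is decidable whether its language has a deterministic regex with at most $k$ variables (Theorem~\ref{thm:k}).
\item Definability is $\Sigma^0_1$-complete for $\DFA$. For the definable languages, neither the length of a smallest deterministic regex nor the least number of variables has a computable bound in the size of the $\DFA$ (Corollary~\ref{cor:tradeoff}).
\end{enumerate}
Thus the theorem of Br\"uggemann-Klein and Wood has no effective counterpart for regex. Two letters are optimal in the first result, since every unary $\DFA$ is a positive instance.

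Undecidability and non-recursive trade-offs are known for regex. In particular, Freydenberger~\cite{Fre} proved both for the passage from regex to regular expressions. There, the input is powerful enough to describe computations. Here, the input is a finite automaton, and the computation has to be forced upon an unknown expression.

We achieve this as follows. A deterministic regex cannot inspect its variables, and it can copy the content of a variable only by repeating this content in the word. We design a regular language that makes the regex maintain two pieces of information, one carried by copies of an $\ta$ and the other by copies of a $\tb$. Each letter may be repeated only at certain times, so each sees only a part of the word. At the end, the two letters must appear in a prescribed order. The regex can arrange this only by assigning to each partial view a place in one fixed list of references. We let the two views be adjacent rows of a tiling and require that the lower row come first. A finite list then suffices if and only if the tiles do not tile the plane.

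Two observers with incomparable information are a known source of undecidability in distributed synthesis and decentralized observation~\cite{PR,Tri}. Showing them adjacent rows of a tiling is an idea that appears in the consensus games of Berwanger and van den Bogaard~\cite{BB}. In those settings, the observers are part of the problem statement. Our main task is to extract them from an arbitrary deterministic regex.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:runs} collects three facts about deterministic regex. Section~\ref{sec:obs} introduces a family of regular languages and determines which of them are definable. Section~\ref{sec:undec} derives undecidability. Section~\ref{sec:k} treats a bounded number of variables, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

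Let $\Sigma$ be a finite terminal alphabet, and let $\eps$ denote the empty word. Two words are \emph{comparable} if one is a prefix of the other. A $\DFA$ may have a partial transition function. We use the syntax and semantics of regex from~\cite{FS,Sch16}.

\begin{definition}[Regex]
Every terminal, the empty word $\eps$, and every reference $\rr{x}$ to a variable $x$ is a regex. If $\alpha$ and $\beta$ are regex, then so are $\alpha\beta$, $\alpha\lor\beta$ and $\alpha^+$, and so is the binding $\bind{x}{\alpha}$ if $x$ does not occur in $\alpha$. The regex $\emptyset$ is allowed only on its own. We write $\alpha^*$ for $\eps\lor\alpha^+$.
\end{definition}

Replace every binding $\bind{x}{\beta}$ of $\alpha$ by $[_x\,\beta\,]_x$, and give every occurrence of a terminal, reference or bracket its own mark. The result is a classical regular expression, whose words are the \emph{marked ref-words} of $\alpha$.

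A ref-word is executed from left to right. Every variable has a \emph{content} and is open or closed; initially, it is empty and closed. The bracket $[_x$ empties and opens $x$, and $]_x$ closes it. A terminal \emph{yields} itself, and a reference $\rr{x}$ yields the content of $x$. Every yield is appended to all open variables. The concatenation of the yields is the \emph{text} of the ref-word, and $\lang(\alpha)$ is the set of texts of the marked ref-words of $\alpha$. The tuple of all contents is called the \emph{store}.

We put a new symbol $\src$ before every marked ref-word and a new symbol $\snk$ after it. The \emph{nodes} of $\alpha$ are $\src$, $\snk$, and the marked terminals and references. A \emph{step} is a possibly empty sequence of marked brackets followed by a node. The next definition combines the four conditions of~\cite[Section~4]{FS}.

\begin{definition}[Determinism]\label{def:det}
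A regex is \emph{deterministic} if, whenever two different steps can follow the same prefix of a marked ref-word, either exactly one of them ends in $\snk$, or they end in terminals with different letters. The set of deterministic regex is $\DRX$, and $\lang(\DRX)$ is the class of their languages.
\end{definition}

The \emph{occurrence graph} of $\alpha\neq\emptyset$ has an edge with label $\gamma$ from the node $p$ to the node $q$ whenever $\gamma$ is a sequence of brackets and $p\gamma q$ is a factor of a marked ref-word. As every marked symbol occurs only once in the expression, the paths from $\src$ to $\snk$ spell exactly the marked ref-words. Every node lies on such a path. The variables that are open at a node are those whose bindings enclose it, whichever path leads there.

We call an edge \emph{proper} if it does not lead to $\snk$, and a node \emph{branching} if at least two proper edges leave it. If $\alpha$ is deterministic, the proper edges that leave a branching node lead to terminals with pairwise different letters.

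\section{Runs of Deterministic Regex}\label{sec:runs}

Throughout this section, $\alpha\neq\emptyset$ is a deterministic regex and $L=\lang(\alpha)$. A \emph{run} is a path of proper edges that starts in $\src$. Its text is defined by executing it. A word $v$ is a \emph{fork} of $L$ if there are different letters $c,d$ such that $vc$ and $vd$ are both prefixes of words in $L$. The first lemma says that the language dictates where a run branches.

\begin{lemma}\label{lem:runs}
The following statements hold.
\begin{enumerate}
\item The text of every run is a prefix of a word in $L$.
\item If two runs have comparable texts, then one is an initial part of the other.
\item A word $v$ is a fork if and only if some run with text $v$ ends in a branching node. This run is then unique.
\end{enumerate}
\end{lemma}
\begin{proof}
Every run can be continued to $\snk$, which gives the first claim. If neither of two runs is an initial part of the other, they separate at a branching node and continue with different letters. This gives the second claim.

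If a run ends in a branching node, its text is a fork by the first claim. Conversely, let $v$ be a fork, and choose incomparable words in $L$ whose longest common prefix is $v$. Their runs separate at a branching node, and the text at that point is $v$. Uniqueness follows from the second claim, because every proper edge out of a branching node makes the text longer.
\end{proof}

We call a letter in the text of a run \emph{chosen} if the prefix before it is a fork, and \emph{forced} otherwise. By Lemma~\ref{lem:runs}, the chosen letters are exactly the yields of those terminals that the run enters from a branching node.

The second lemma is a form of the orbit property of~\cite{BKW}.

\begin{lemma}\label{lem:orbit}
Let $C$ be a strongly connected component of the occurrence graph that contains a cycle. There is a node $h\in C$ such that every node of $C$ with an edge out of $C$ also has an edge to $h$.
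\end{lemma}
\begin{proof}
Consider the maximal subexpressions of the form $\eta^+$. They occupy disjoint intervals of $\alpha$, and every edge that does not stay inside one of them goes from left to right. The nodes inside one of them are reachable from each other. Hence, $C$ is the set of nodes of such a subexpression $\eta^+$.

Let $h$ be the first node of some marked ref-word of $\eta$ that contains a node. If an edge leaves $C$ from $p$, then $p$ is the last node of a marked ref-word of $\eta^+$. Concatenating the two ref-words gives an edge from $p$ to $h$.
\end{proof}

The third lemma uses the argument behind the Jumping Lemma of~\cite{FS}.

\begin{lemma}\label{lem:short}
If $L$ is accepted by a $\DFA$ with $n$ states, then every reference on a run yields at most $n$ letters.
\end{lemma}
\begin{proof}
Suppose that a run $P$ with text $v$ is followed by a reference that yields a word $y$ with first letter $c$. Then $vc$ is a prefix of a word in $L$, and hence of a word $w\in L$ with $|w|\leq |v|+n$. By Lemma~\ref{lem:runs}, a run for $w$ properly extends $P$. The reference is the only way to continue $P$, so $vy$ is a prefix of $w$.
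\end{proof}

Without variables, Lemma~\ref{lem:orbit} leads to a condition on the minimal automaton. With variables, a cycle that has several exits can sometimes be folded into a cycle with one exit, in ways that are easy to overlook.

\begin{example}
Let $F_0=\tb$, $F_1=\ta$ and $F_{i+2}=F_{i+1}F_i$. In~\cite[Section~5]{FS}, the language $\{F_i\mid i\geq 1\}$ is accepted by a $\DTMFA$ with several accepting states on its cycle, and it is conjectured to lie outside $\lang(\DRX)$. However, let
\[
\eta=\bind{s}{\rr{x}\rr{y}}\,\bind{t}{\rr{x}}\,\rr{x}\,\rr{y}\,\bind{x}{\rr{s}}\,\bind{y}{\rr{t}}.
\]
If $x$ and $y$ contain $F_i$ and $F_{i-1}$, then $\eta$ yields $F_{i+4}$ and leaves $F_{i+1}$ and $F_i$ in these variables. Hence, the language is defined by the deterministic regex
\[
\bind{x}{\ta}\Bigl(\eps\lor\bind{y}{\tb}\bigl(\eps\lor\ta(\eps\lor\mathtt{ab}(\eps\lor\mathtt{aba}(\eps\lor\mathtt{abaab}\,\eta^*)))\bigr)\Bigr).
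\]
\end{example}

\section{Observer Languages}\label{sec:obs}

We now introduce the regular languages of our reduction. The letters $\ta$ and $\tb$ also serve as the names of two \emph{sides}. For a side $c$, the other side is $\bar c$.

\begin{definition}[Observer system]\label{def:obs}
An \emph{observer system} $S$ consists of two disjoint finite sets of \emph{events} $E_\ta$ and $E_\tb$, and of two $\DFA$ $A_\ta$ and $A_\tb$ over $E=E_\ta\cup E_\tb$, called \emph{observers}. For each side $c$, we require that
\begin{enumerate}
\item the initial state of $A_c$ is not accepting, and
\item every transition of $A_c$ on an event of $E_{\bar c}$ is a loop or is undefined.
\end{enumerate}
\end{definition}

Thus an event of the other side may stop an observer, but an observer that survives it learns nothing. Let $W=\lang(A_\ta)\cap\lang(A_\tb)$, and let $\pi_c\colon E^*\to E_c^*$ erase the events of $E_{\bar c}$. Every $u\in W$ contains events of both sides. The side of its first event is the \emph{leader} of $u$.

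\begin{definition}[Height]
The \emph{view graph} of $S$ has the vertex set $E_\ta^+\cup E_\tb^+$. For every $u\in W$ with leader $c$, it has an edge from $\pi_c(u)$ to $\pi_{\bar c}(u)$. The \emph{height} of $S$ is the supremum of the numbers of edges of the directed walks in this graph.
\end{definition}

To turn $S$ into a language, we use the set of \emph{commands} $K=E\cup\{\cstart,\cstop,\cskip\}$. We enumerate it as $k_0,\ldots,k_m$, and put $\code(k_i)=\tb^i\ta$ for $i<m$ and $\code(k_m)=\tb^m$.

A finite \emph{monitor} executes commands. It records for each observer its current state, or that it is \emph{dead}. It also records the side of the first event after the latest $\cstart$. Initially, both observers are dead. Every command produces a \emph{response}:
\begin{itemize}
\item $\cstart$ puts both observers into their initial states. The response is $\ta\tb$.
\item $\cstop$ makes both observers dead, and $\cskip$ changes nothing. Both have the response $\eps$.
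\item An event $e\in E_c$ is read by both observers. An observer dies if its transition is undefined, and a dead observer stays dead. The response is $cc$ if $A_c$ is alive afterwards, and $\eps$ otherwise.
\end{itemize}
The \emph{verdict} after a sequence of commands lists the sides whose observers are in an accepting state. It is $\eps$ if there is none, and $c$ if only $A_c$ accepts. If both accept, the events since the latest $\cstart$ form a word of $W$, and the verdict is $c\bar c$, where $c$ is the leader of this word.

\begin{definition}[Observer language]
Let $\kappa=\kappa_1\cdots\kappa_\ell\in K^*$ produce the responses $r_1,\ldots,r_\ell$ and the verdict $z(\kappa)$. Its \emph{transcript} is
\[
w(\kappa)=\ta\,\code(\kappa_1)\,r_1\;\cdots\;\ta\,\code(\kappa_\ell)\,r_\ell ,
\]
and each factor $\ta\,\code(\kappa_i)\,r_i$ is a \emph{round}. We define $L_S=\{w(\kappa)\,\tb\,z(\kappa)\mid\kappa\in K^*\}$.
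\end{definition}

A $\DFA$ for $L_S$ decodes the commands from left to right and simulates the monitor, so it can be computed from $S$. Both letters are possible after a transcript, and also at every position of a code. Only one letter is possible at a position of a response or verdict. In other words, the chosen letters are the first letters of the rounds, the letters of the codes, and the $\tb$ before the verdict. The forced letters are those of the responses and the verdict.

\begin{theorem}\label{thm:char}
Let $S$ be an observer system. Then $L_S\in\lang(\DRX)$ if and only if $S$ has finite height.
\end{theorem}

We prove the two directions in Lemmas~\ref{lem:upper} and~\ref{lem:lower}, after an example.

\begin{example}
Let $E=\mathbb{Z}_4$, with $E_\ta=\{0,2\}$ and $E_\tb=\{1,3\}$. The initial state of $A_c$ has loops on all events of $E_{\bar c}$. On an event $p\in E_c$, it moves to an accepting state $p$, whose only transition is a loop on $p+1$. Then $W=\{01,12,23,30\}$. The view graph has a cycle, so $L_S\notin\lang(\DRX)$.

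If we remove the loop at state $3$, the height becomes $3$. A regex can then keep the letter $c$ in a variable $x_p$ while $A_c$ is in state $p$, and produce the verdict by $\rr{x_0}\rr{x_1}\rr{x_2}\rr{x_3}$.
\end{example}

\subsection{From finite height to a regex}

\begin{lemma}\label{lem:upper}
If $S$ has finite height, then $L_S\in\lang(\DRX)$.
\end{lemma}
\begin{proof}
Let the \emph{rank} of a vertex of the view graph be the greatest length of a walk that ends in it, and give $\eps$ the rank $0$. The ranks are bounded, and they increase strictly along edges. The sets $R_{c,j}$ of words in $E_c^*$ with rank at least $j$ satisfy
\[
R_{c,0}=E_c^*,\qquad
R_{c,j+1}=\pi_c\bigl(W\cap E_{\bar c}E^*\cap\pi_{\bar c}^{-1}(R_{\bar c,j})\bigr).
\]
They are therefore regular, and only finitely many of them are non-empty. Hence, there is a complete $\DFA$ over $E_c$ whose state determines the rank of its input. We extend it by loops on $E_{\bar c}$, and let $B_c$ be its product with $A_c$.

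The automaton $B_c$ dies and accepts exactly when $A_c$ does, and it satisfies the conditions of Definition~\ref{def:obs}. In addition, each of its states has a rank, and the state reached on $u$ has the rank of $\pi_c(u)$. Let $Q_c$ be the set of states of $B_c$ and $i_c$ its initial state. We take $Q_\ta$ and $Q_\tb$ to be disjoint, put $Q=Q_\ta\cup Q_\tb$, and write $\delta$ for both transition functions.

We use variables $x_s$ and $y_s$ for $s\in Q$, and maintain the following invariant between rounds: for $s\in Q_c$, the variable $x_s$ contains $c$ if $B_c$ is in state $s$, and $\eps$ otherwise. This holds initially, when both observers are dead. Products below denote concatenations in any fixed order, and an empty product is $\eps$. Let
\[
\beta_{\cskip}=\eps,\qquad
\beta_{\cstop}=\prod_{s\in Q}\bind{x_s}{\eps},\qquad
\beta_{\cstart}=\beta_{\cstop}\,\bind{x_{i_\ta}}{\ta}\,\bind{x_{i_\tb}}{\tb},
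\]
and, for $e\in E_c$,
\[
\beta_e=\prod_{t\in Q_c}\Bigl\langle y_t\colon\prod_{\delta(s,e)=t}\rr{x_s}\Bigr\rangle
\;\cdot\;\prod_{t\in Q_c}\bind{x_t}{\rr{y_t}}
\;\cdot\prod_{\substack{s\in Q_{\bar c}\\ \delta(s,e)\text{ undefined}}}\bind{x_s}{\eps}.
\]
The first two factors of $\beta_e$ perform the transition of $B_c$. Each of them yields $c$ if $B_c$ is alive afterwards, and $\eps$ otherwise. The third factor performs the transition of $B_{\bar c}$, which stays in its state or dies. Thus, every $\beta_k$ preserves the invariant and yields the response to $k$.

Let $\beta_\fin$ be the concatenation of the references $\rr{x_s}$ for all accepting $s\in Q$, in order of non-decreasing rank. It yields one letter for each accepting observer. If both accept, the view graph has an edge from the view of the leader to the other view. The state of the leader then has the smaller rank, so its letter comes first. Hence, $\beta_\fin$ yields the verdict.

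Finally, let $\tau_m=\beta_{k_m}$ and $\tau_i=(\ta\,\beta_{k_i})\lor(\tb\,\tau_{i+1})$ for $i<m$, and put
\[
\alpha=(\ta\,\tau_0)^*\;\tb\;\beta_\fin .
\]
Then $\lang(\alpha)=L_S$. The expressions $\beta_k$ and $\beta_\fin$ contain neither $\lor$ nor ${}^+$. Different steps after the same prefix thus arise only at the disjunction of some $\tau_i$, or from the decision whether to begin a round. In both cases, one step ends in $\ta$ and the other in $\tb$. Therefore, $\alpha$ is deterministic.
\end{proof}

\subsection{From a regex to finite height}

An arbitrary regex for $L_S$ need not resemble the one above. It may unroll its loop, store letters of the codes, or keep both letters in one variable. We show that none of this helps.

\begin{lemma}\label{lem:lower}
If $L_S$ is defined by a deterministic regex with $n$ occurrences of terminals and references, then the height of $S$ is less than $n$.
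\end{lemma}
\begin{proof}
Let $\alpha$ be such a regex. All its terminals are $\ta$ or $\tb$, as each of them occurs in a word of $L_S$. The text of a path consists of the yields of the nodes that it enters.

\subparagraph*{Eventually, each command has a fixed path:}
For $\kappa\in K^*$, the transcript $w(\kappa)$ is a fork. Let $q(\kappa)$ be the branching node at the end of its run from Lemma~\ref{lem:runs}. Choose $\lambda\in K^*$ such that the number of nodes reachable from $q(\lambda)$ is minimal. Every node $q(\lambda\kappa)$ is reachable from $q(\lambda)$, and by minimality, it can reach $q(\lambda)$ again. Hence, all nodes $q(\lambda\kappa)$ lie in one strongly connected component $C$, which contains a cycle.

Each $q(\lambda\kappa)$ has two proper edges, one to an $\ta$ and one to a $\tb$. No fork begins with $w(\lambda\kappa)\tb$, so no branching node is reachable through the second edge. That edge therefore leaves $C$. By Lemma~\ref{lem:orbit}, the first edge leads to a node $h$ that does not depend on $\kappa$.

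For $k\in K$, define a path $P_k$ by the following rule. Start in $h$. At the first $|\code(k)|$ visits to branching nodes, follow the letters of $\code(k)$. At the next such visit, take the edge to an $\ta$ and stop. At all other nodes, take the only proper edge. By Lemma~\ref{lem:runs} and the description of the chosen letters of $L_S$, every round with command $k$ after $\lambda$ follows this rule. Thus, $P_k$ exists and ends in $h$. In such a round, its text is $\code(k)\,r\,\ta$, where $r$ is the current response. For $u=e_1\cdots e_\ell\in E^*$, let $P_u=P_{e_1}\cdots P_{e_\ell}$.

Let $P_\fin$ be the path that follows $P_{\cskip}$ except for its last edge, takes the edge to a $\tb$ instead, and continues on a shortest path to $\snk$. Let $p_1,\ldots,p_t$ be the nodes strictly between this $\tb$ and $\snk$. They are distinct, so $t<n$. Only one word of $L_S$ begins with $w(\lambda\kappa\,\cskip)\tb$. Hence, if $P_\fin$ is taken after the commands $\lambda\kappa$, the nodes $p_1,\ldots,p_t$ together yield the verdict $z(\lambda\kappa)$.

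\subparagraph*{Chosen letters are never repeated:}
Let $\mu$ be the store on arrival at $h$ after the commands $\lambda\,\cstart$, and let $\mu_0$ be the corresponding store after $\lambda\,\cstop$. Fix $u\in E^*$, and consider the execution of $P_uP_\fin$ from some store. Color the letters of this store \emph{red}, and the letters yielded by the terminals on the path \emph{black}. Copies keep their color. Deleting all red letters gives the execution of the same path from the empty store.

If we start from $\mu_0$, both observers are dead throughout, and the text has no forced letter. So every terminal on the path is entered from a branching node, and every reference yields $\eps$. After deleting the red letters, we see that every reference also yields $\eps$ if we start from the empty store. Consequently, if we start from $\mu$, references yield only red letters. In that execution, the chosen letters of the text are therefore black, and the forced letters are red.

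From now on, the \emph{execution for $u$} is that of $P_uP_\fin$ from $\mu$. It corresponds to the commands $\lambda\,\cstart\,u\,\cskip$.

\subparagraph*{The place of a letter depends only on its view:}
Fix a side $c$. Let $N_c(u)$ be the vector that lists the number of red letters $c$ in each variable after $P_u$. Along a fixed path from $h$, the numbers of red letters $c$ in the variables and in the yields are linear functions of the initial vector, with non-negative coefficients. We claim that, in every component,
\begin{equation}\label{eq:mono}
N_c(u)\leq N_c(\pi_c(u)).
\end{equation}
This is trivial for $u=\eps$. If we append an event $e\in E_c$ to $u$, the same monotone map is applied to both sides. If we append $e\in E_{\bar c}$, the right side does not change. On the left, the response is $\bar c\bar c$ or $\eps$, so $P_e$ yields no red $c$, and no variable gains one. Hence, $N_c(ue)\leq N_c(u)$. This proves~\eqref{eq:mono}.

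By~\eqref{eq:mono} and monotonicity along $P_\fin$, a node $p_j$ that yields a $c$ in the execution for $u$ also yields a $c$ in the execution for $\pi_c(u)$. A verdict contains at most one $c$. For $v\in E_c^+$, we may thus define $\pos(v)$ as the unique $j$ such that $p_j$ yields a $c$ in the execution for $v$, if there is one. For every $u\in W$, the value $\pos(\pi_c(u))$ is then defined, and it is the index of the node that yields the $c$ of the verdict for $u$.

\subparagraph*{The two letters have different places:}
Let $u\in W$, and suppose that one node $p_j$ yields both letters of the verdict. Then $p_j$ is a reference $\rr{x}$, and the content of $x$ at that time is a red word $\ta\tb$ or $\tb\ta$.

Assume first that $x$ is opened on $P_uP_\fin$ before this point. Its content is then a factor of the text of this path before $p_j$. The red letters of that text are those of the responses to $u$. Each response is $\ta\ta$, $\tb\tb$ or $\eps$, and different responses are separated by black letters. So there is no red factor $\ta\tb$ or $\tb\ta$, a contradiction.

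Hence, $x$ is not opened, and its content is $\mu(x)$ followed by a prefix of the text of the path. This text begins with a letter of a code, which is black. The prefix is therefore empty, and $\mu(x)\neq\eps$. In the execution for the empty sequence of events, $x$ is not opened before $p_j$ either, so $p_j$ yields a non-empty word. But the verdict of that execution is $\eps$, because the initial states are not accepting. This is again a contradiction.

\subparagraph*{The bound:}
If $u\in W$ has the leader $c$, its verdict is $c\bar c$. By the last two parts, $\pos(\pi_c(u))<\pos(\pi_{\bar c}(u))$. Thus, $\pos$ increases strictly along every edge of the view graph. Its values lie in $\{1,\ldots,t\}$, so the height is less than $n$.
\end{proof}

\section{Undecidability}\label{sec:undec}

A \emph{tile system} is a finite set $T$ with two relations $H,V\subseteq T\times T$. It \emph{tiles} a subset of $\mathbb{Z}^2$ if the points of this set can be labeled by tiles such that every pair (left neighbor, right neighbor) lies in $H$ and every pair (lower neighbor, upper neighbor) lies in $V$. By compactness, a tile system tiles the plane if and only if it tiles all finite squares. We use Berger's theorem~\cite{Ber}: from a Turing machine, one can compute a tile system that tiles the plane if and only if the machine does not halt.

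Given $(T,H,V)$, we build an observer system $S_T$. Let $\eor$ be a new tile that marks the end of a row, and put
\[
H'=H\cup(T\times\{\eor\}),\qquad V'=V\cup(T\times\{\eor\}).
\]
The events are the triples $(t,j,p)\in(T\cup\{\eor\})\times\mathbb{Z}_2\times\mathbb{Z}_4$. We call $j$ the \emph{parity} and $p$ the \emph{phase}. Events with even phase form $E_\ta$, and those with odd phase form $E_\tb$.

The observer $A_c$ remembers the last event of its own side. Its states are an initial state and the elements of $E_c$, and the states of the form $(\eor,j,p)$ are accepting. It has exactly the following transitions.
\begin{itemize}
\item In the initial state, it can read every event of parity $0$. It moves to this event if the event lies in $E_c$, and loops otherwise.
\item In the state $(t,j,p)$, it can read $(t',j+1,p)$ if $(t,t')\in H'$, and moves to this event.
\item In the state $(t,j,p)$, it loops on $(t',j,p+1)$ if $(t,t')\in V'$, and it loops on $(t',j+1,p-1)$ for every $t'$.
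\end{itemize}
The two kinds of loops allow the other side to write the row above or the row below. The observer never learns which of the two is happening.

A \emph{row} is a word $r=t_0\cdots t_{\ell-1}\in T^*$, possibly empty, in which all pairs of consecutive tiles lie in $H$. For $p\in\mathbb{Z}_4$, its encoding is
\[
[r,p]=(t_0,0,p)\,(t_1,1,p)\cdots(t_{\ell-1},\ell-1,p)\,(\eor,\ell,p),
\]
where the second components are taken modulo $2$. A row $r'=t'_0t'_1\cdots$ \emph{rests on} $r$ if $|r'|=|r|-1$ and $(t_i,t'_i)\in V$ for all $i<|r'|$.

\begin{lemma}\label{lem:edges}
The edges of the view graph of $S_T$ are exactly the pairs $([r,p],[r',p+1])$ such that $r'$ rests on $r$.
\end{lemma}
\begin{proof}
Let $u\in W$. By the transitions of the observers on their own events, both projections of $u$ are encodings of rows. Let $[r,p]$ belong to the leader and $[r',p']$ to the other side.

Suppose that two consecutive events of $u$ belong to the same side. They have the same phase and different parities, and the other observer must loop on both in the same state. But $p+1\neq p-1$ in $\mathbb{Z}_4$, so in every state, all loops with a given phase have the same parity. Hence, the sides alternate in $u$.

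The second event of $u$ has parity $0$, and the leader reads it in a state of parity $0$. This forces $p'=p+1$. By alternation, the leader reads the $i$-th event of $[r',p+1]$ in the state given by the $i$-th event of $[r,p]$. The corresponding pair of tiles therefore lies in $V'$. No pair of $V'$ begins with $\eor$, so $|r'|<|r|$, while alternation gives $|r'|\geq|r|-1$. Thus, $r'$ rests on $r$.

Conversely, let $r'$ rest on $r$. Interleave $[r,p]$ and $[r',p+1]$ alternately, beginning and ending with an event of $[r,p]$. The observer of $[r,p]$ passes the events of the other side by loops of the first kind. The observer of $[r',p+1]$ passes the first event in its initial state, and the remaining events of $[r,p]$ by loops of the second kind. Both accept, which gives the required edge.
\end{proof}

\begin{theorem}\label{thm:main}
Let $|\Sigma|\geq 2$. Given a $\DFA$ $A$ over $\Sigma$, it is undecidable whether $\lang(A)\in\lang(\DRX)$. The same holds for a given $\DTMFA$.
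\end{theorem}
\begin{proof}
Let $(T,H,V)$ be a tile system. By Lemma~\ref{lem:edges}, a walk of length $2\ell$ in the view graph of $S_T$ gives rows $r_0,\ldots,r_{2\ell}$, each resting on the previous one. As $|r_i|\geq 2\ell-i$, the first $\ell$ tiles of $r_0,\ldots,r_{\ell-1}$ tile a square of side $\ell$. Conversely, given a tiled square of side $\ell$, cut its rows to the lengths $\ell,\ell-1,\ldots,1$ from bottom to top, and add an empty row. This gives a walk of length $\ell$.

Hence, $S_T$ has finite height if and only if $(T,H,V)$ does not tile the plane. By Theorem~\ref{thm:char} and Berger's theorem, we can compute from a Turing machine a $\DFA$ over $\{\ta,\tb\}$ whose language lies in $\lang(\DRX)$ if and only if the machine halts. Additional letters in $\Sigma$ make no difference, as they cannot occur in a regex for this language. Finally, every $\DFA$ is a $\DTMFA$ that does not use its memories.
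\end{proof}

\section{A Bounded Number of Variables}\label{sec:k}

The regex of Lemma~\ref{lem:upper} uses more variables as the height grows. We now show that an unbounded supply of variables is necessary for undecidability.

\begin{theorem}\label{thm:k}
Given a $\DFA$ $A$ and $k\geq 0$, it is decidable whether $\lang(A)=\lang(\alpha)$ for some $\alpha\in\DRX$ with at most $k$ variables.
\end{theorem}
\begin{proof}
Let $A$ have $n$ states. We may assume $\lang(A)\neq\emptyset$. After fixing $k$ variable names, regex are finite trees over a finite ranked alphabet. We construct a sentence of monadic second-order logic (MSO) that holds for exactly the syntax trees of the deterministic regex for $\lang(A)$. This suffices, because satisfiability of MSO over finite trees is decidable~\cite{Don,TW}.

We use two standard facts. A vertex of the tree together with a tag from a fixed finite set can be handled like a vertex. Moreover, the transitive closure of an MSO-definable relation on tagged vertices is MSO-definable.

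\subparagraph*{Determinism:}
The condition that $x$ does not occur inside a binding of $x$ is clearly definable. Call $\src$, $\snk$ and the marked terminals, references and brackets \emph{symbols}. Each symbol is a tagged vertex. Say that $q$ \emph{follows} $p$ if $pq$ is a factor of a marked ref-word. This relation is definable. Indeed, the usual automaton with $\eps$-transitions for the marked expression has an entry state and an exit state for each vertex, its transitions are determined locally in the tree, and following amounts to the existence of a path of $\eps$-transitions.

Two different steps that violate Definition~\ref{def:det} can be stripped of their common prefix. So $\alpha$ is not deterministic if and only if some symbol is followed by two different symbols that begin steps with a forbidden pair of final nodes. This is a statement about reachability through brackets, and hence definable.

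\subparagraph*{Equivalence:}
Let $\alpha$ be deterministic. We define a finite automaton $B_\alpha$ with $\eps$-transitions. A state consists of a symbol, a \emph{pending} word of length at most $n$, and the status and content of every variable. All contents of length greater than $n$ are represented by one value $\infty$. The automaton starts in $\src$, with empty closed variables and no pending letter, and it accepts in $\snk$.

If the pending word is non-empty, $B_\alpha$ reads its first letter and removes it. Otherwise, it makes an $\eps$-transition to a following symbol, applies this symbol to the variables, and makes its yield the pending word. If that yield would be $\infty$, the transition is omitted, and we speak of an \emph{overflow}. By Lemma~\ref{lem:short}, a reachable overflow implies $\lang(\alpha)\neq\lang(A)$. If no overflow is reachable, then $\lang(B_\alpha)=\lang(\alpha)$.

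For every non-empty word $v$, there is at most one state that $B_\alpha$ can be in directly after reading the last letter of $v$. To see this, consider the runs of $\alpha$ that underlie two such computations. Each ends at the first node at which its text has at least $|v|$ letters. If they separated, they would produce different letters at the same position of $v$. So they are equal.

We now combine every reading transition with the $\eps$-transitions before it, and let a state accept if $\eps$-transitions lead from it to $\snk$. The reachable part of the resulting automaton is a $\DFA$. Its states are tagged vertices, where the set of tags depends only on $\Sigma$, $n$ and $k$, and its transitions and accepting states are definable. After completing both automata by rejecting sinks, it is equivalent to $A$ if and only if their product cannot reach a pair in which exactly one state accepts. This condition and the absence of a reachable overflow are definable, which completes the sentence.
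\end{proof}

\begin{corollary}\label{cor:tradeoff}
Let $|\Sigma|\geq 2$.
\begin{enumerate}
\item The set of $\DFA$ over $\Sigma$ whose language lies in $\lang(\DRX)$ is $\Sigma^0_1$-complete.
\item For every computable function $f$, there is a $\DFA$ $A$ over $\Sigma$, say with $n$ states, such that $\lang(A)\in\lang(\DRX)$, but every deterministic regex for $\lang(A)$ has more than $f(n)$ variables. In particular, its length exceeds $f(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Applying Theorem~\ref{thm:k} for $k=0,1,2,\ldots$ shows that the set is recursively enumerable, and the proof of Theorem~\ref{thm:main} reduces the halting problem to it. If the second claim failed for some $f$, then Theorem~\ref{thm:k} with $k=f(n)$ would decide definability.
\end{proof}

\section{Conclusions and Further Directions}\label{sec:concl}

Back-references turn deterministic definability of regular languages from a polynomial-time problem into an undecidable one. This happens although a deterministic regex for a regular language only ever repeats short words. The reason lies in the number of variables: their order in the expression can serve as a ranking, and the existence of a finite ranking is undecidable. In particular, every algorithm that converts finite automata into deterministic regex, and always terminates, must miss some automata that can be converted.

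Some questions remain. The procedure of Theorem~\ref{thm:k} passes through MSO, and we have not determined the complexity of definability with $k$ variables. Is it polynomial for one variable, as it is for none? The regex of Lemma~\ref{lem:upper} binds the same variable in several places and passes contents from one iteration to the next. Is definability decidable for the more restrictive syntax of C\^ampeanu, Salomaa and Yu~\cite{CSY}? Finally, Lemma~\ref{lem:lower} relies on the convention of~\cite{FS} that an unbound variable is empty. We leave open what happens if a reference to such a variable makes the match fail.

\begin{thebibliography}{99}

\bibitem{Aho}
A.~V. Aho.
\newblock Algorithms for finding patterns in strings.
\newblock In {\em Handbook of Theoretical Computer Science}, volume~A, pages 255--300. Elsevier, 1990.

\bibitem{Ber}
R.~Berger.
\newblock The undecidability of the domino problem.
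\newblock {\em Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem{BB}
D.~Berwanger and M.~van~den Bogaard.
\newblock Consensus game acceptors.
\newblock In {\em Proc. DLT 2015}, 2015.

\bibitem{BKW}
A.~Br\"uggemann-Klein and D.~Wood.
\newblock One-unambiguous regular languages.
\newblock {\em Inf. Comput.}, 142(2):182--206, 1998.

\bibitem{CSY}
C.~C\^ampeanu, K.~Salomaa, and S.~Yu.
\newblock A formal study of practical regular expressions.
\newblock {\em Int. J. Found. Comput. Sci.}, 14:1007--1018, 2003.

\bibitem{CDLM}
W.~Czerwi\'nski, C.~David, K.~Losemann, and W.~Martens.
\newblock Deciding definability by deterministic regular expressions.
\newblock In {\em Proc. FOSSACS 2013}, pages 289--304, 2013.

\bibitem{Don}
J.~Doner.
\newblock Tree acceptors and some of their applications.
\newblock {\em J. Comput. Syst. Sci.}, 4(5):406--451, 1970.

\bibitem{Fre}
D.~D. Freydenberger.
\newblock Extended regular expressions: Succinctness and decidability.
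\newblock {\em Theory Comput. Syst.}, 53(2):159--193, 2013.

\bibitem{FS}
D.~D. Freydenberger and M.~L. Schmid.
\newblock Deterministic regular expressions with back-references.
\newblock {\em J. Comput. Syst. Sci.}, 105:1--39, 2019.
\newblock Section numbers refer to arXiv:1802.01508.

\bibitem{LN}
M.~Latte and M.~Niewerth.
\newblock Definability by weakly deterministic regular expressions with counters is decidable.
\newblock In {\em Proc. MFCS 2015}, 2015.

\bibitem{LMN}
K.~Losemann, W.~Martens, and M.~Niewerth.
\newblock Closure properties and descriptional complexity of deterministic regular expressions.
\newblock {\em Theor. Comput. Sci.}, 627:54--70, 2016.

\bibitem{LBC}
P.~Lu, J.~Bremer, and H.~Chen.
\newblock Deciding determinism of regular languages.
\newblock {\em Theory Comput. Syst.}, 57(1):97--139, 2015.

\bibitem{PR}
A.~Pnueli and R.~Rosner.
\newblock Distributed reactive systems are hard to synthesize.
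\newblock In {\em Proc. FOCS 1990}, pages 746--757, 1990.

\bibitem{Sch16}
M.~L. Schmid.
\newblock Characterising {REGEX} languages by regular languages equipped with factor-referencing.
\newblock {\em Inf. Comput.}, 249:1--17, 2016.

\bibitem{Sch19}
M.~L. Schmid.
\newblock Regular expressions with backreferences: Polynomial-time matching techniques.
\newblock arXiv:1903.05896, 2019.

\bibitem{TW}
J.~W. Thatcher and J.~B. Wright.
\newblock Generalized finite automata theory with an application to a decision problem of second-order logic.
\newblock {\em Math. Systems Theory}, 2(1):57--81, 1968.

\bibitem{Tri}
S.~Tripakis.
\newblock Undecidable problems of decentralized observation and control on regular languages.
\newblock {\em Inf. Process. Lett.}, 90(1):21--28, 2004.

\end{thebibliography}

\end{document}
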